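\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf The sharp range of self-similar blow-up for the supercritical parabolic Hardy-H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $N\geq3$ and $\sigma>-2$, we determine all the exponents $p>p_S(\sigma):=(N+2\sigma+2)/(N-2)$ for which
$$
\partial_tu=\Delta u+|x|^{\sigma}u^p,\qquad x\in\real^N,
$$
has a positive, radial, backward self-similar solution with a non-constant profile. For $\sigma\geq0$, this happens if and only if $p$ is smaller than the generalized Lepin exponent $p_L(\sigma)$. For $\sigma<0$, the threshold is a second Lepin-type exponent if $(\sigma+2)(N+2)>8$, and the Joseph-Lundgren exponent otherwise. This proves the non-existence conjectured by Iagar, Mu\~noz and S\'anchez. The threshold exponents themselves are covered. In particular, we settle the borderline case $p=1+6/(N-10)$, $N\geq11$, for the equation $\partial_tu=\Delta u+u^p$. The main tool is an explicit invariant region for the profile equation.
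\end{abstract}

\section{Introduction}

Blow-up at the self-similar rate for the equation
\begin{equation}\label{eq.hom}
\partial_tu=\Delta u+u^p
\end{equation}
is modelled on solutions of the form $(T-t)^{-1/(p-1)}f(|x|(T-t)^{-1/2})$. The constant $(p-1)^{-1/(p-1)}$ is always an admissible $f$, and a basic question is whether there are other positive ones. Giga and Kohn \cite{GK85} showed that there are none up to the Sobolev exponent. Above it, non-constant profiles exist as long as $p$ is below the \emph{Lepin exponent}, which is $p_L=1+6/(N-10)$ for $N\geq11$ and $p_L=\infty$ otherwise; see \cite{Tr87, BQ89, Le90}.

Mizoguchi \cite{Mi09} proved that only the constant remains for $p>p_L$. The same conclusion for $p=p_L$ is stated in \cite{Mi10}, but Pol\'a\v{c}ik and Quittner \cite{PQ20} point out that the proof there is not complete. This case is still listed as open in \cite{ISS26}.

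\medskip

\noindent\textbf{The Hardy-H\'enon equation.} We study the same question for
\begin{equation}\label{eq1}
\partial_tu=\Delta u+|x|^{\sigma}u^p,
\end{equation}
always assuming that
\begin{equation}\label{range}
N\geq3,\qquad \sigma>-2,\qquad p>p_S(\sigma)=\frac{N+2\sigma+2}{N-2}.
\end{equation}
The function $u=(T-t)^{-\alpha}f(\xi)$, with $\xi=|x|(T-t)^{-1/2}$ and $\alpha=(\sigma+2)/(2(p-1))$, solves Eq. \eqref{eq1} when
\begin{equation}\label{ODE}
f''+\Big(\frac{N-1}{\xi}-\frac{\xi}{2}\Big)f'-\alpha f+\xi^{\sigma}f^p=0,\qquad \xi>0.
\end{equation}
By a \emph{profile} we mean a solution to \eqref{ODE} which is continuous and positive on $[0,\infty)$. Nothing is assumed at infinity. Eq. \eqref{ODE} also has the singular solution
$$
U(\xi)=C(\sigma)\xi^{-2\alpha},\qquad C(\sigma)^{p-1}=2\alpha(N-2-2\alpha).
$$
Three critical exponents are involved:
\begin{align*}
p_{JL}(\sigma)&=1+\frac{2(\sigma+2)}{N-4-\sigma-\sqrt{(2N+\sigma-2)(\sigma+2)}} &&\text{if } N>10+4\sigma,\\
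p_L(\sigma)&=1+\frac{(\sigma+2)(6-\sigma)}{(2-\sigma)(N-2)-16} &&\text{if } (2-\sigma)(N-2)>16,\\
\overline{p_L}(\sigma)&=1+\frac{4-\sigma^2}{-\sigma(N-2)-4} &&\text{if } -\sigma(N-2)>4.
\end{align*}
Each of them is set equal to $+\infty$ when the condition next to it fails.

Filippas and Tertikas \cite{FT00} found infinitely many profiles for $p_S(\sigma)<p<p_{JL}(\sigma)$. The range $p>p_{JL}(\sigma)$ was taken up by Iagar, Mu\~noz and S\'anchez \cite{IMS}, who introduced $p_L(\sigma)$ and $\overline{p_L}(\sigma)$. They constructed a profile
\begin{itemize}
\item for all such $p$ if $\sigma\geq2$, with at least $n$ profiles if $\sigma\geq4n-2$;
\item for $p<p_L(\sigma)$ if $0<\sigma<2$;
\item for $p<\overline{p_L}(\sigma)$ if $\sigma<0$ and $(\sigma+2)(N+2)\geq8$.
\end{itemize}
Supported by numerical experiments, they conjectured that no profile exists from these two exponents onwards. The existence theory was extended to quasilinear diffusion in \cite{ISS26}, where non-existence is again left open. We know of no earlier non-existence theorem in the range \eqref{range} with $\sigma\neq0$.

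\medskip

\noindent\textbf{Main results.} Our first two theorems prove this conjecture and decide the existence question in the whole range \eqref{range}.

\begin{theorem}\label{th.pos}
Assume \eqref{range} and $\sigma\geq0$. A non-constant profile exists if and only if $p<p_L(\sigma)$.
\end{theorem}

Constant profiles occur only for $\sigma=0$, so there is no profile at all when $\sigma>0$ and $p\geq p_L(\sigma)$. For $\sigma=0$, Theorem \ref{th.pos} settles the case $p=p_L$ of Eq. \eqref{eq.hom} and gives a new proof of the theorem in \cite{Mi09}.

\begin{theorem}\label{th.neg}
Assume \eqref{range} and $\sigma\in(-2,0)$. A profile exists if and only if
$$
p<p_*(\sigma):=\begin{cases}\overline{p_L}(\sigma), & \text{if } (\sigma+2)(N+2)>8,\\ p_{JL}(\sigma), & \text{if } (\sigma+2)(N+2)\leq8.\end{cases}
$$
\end{theorem}

Thus the restriction on the dimension in \cite[Theorem 1.3]{IMS} cannot be removed: when it fails, non-existence already starts at $p_{JL}(\sigma)$.

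Both thresholds are level sets of a single quantity. Put
\begin{equation}\label{param}
\ell=\frac{\sigma+2}{2},\qquad \nu=\frac{N-2}{2}-2\alpha,\qquad b=\ell(\nu+\alpha),\qquad \chi(m)=m^2-\nu m+b.
\end{equation}
The condition $p>p_S(\sigma)$ means $\nu>0$. The polynomial $\chi$ has real roots $k\leq\overline{k}$ exactly when $p\geq p_{JL}(\sigma)$, and we set $k=\infty$ when $p<p_{JL}(\sigma)$. The number $k$ governs the intersections of profiles with $U$.

\begin{theorem}\label{th.inter}
Assume \eqref{range}.

(a) If $k\leq2$, every profile intersects $U$ exactly once.

(b) For every even integer $j$ with $2\leq j<k$, there is a profile which intersects $U$ exactly $j$ times. It satisfies $\xi^{2\alpha}f(\xi)\to K\in(0,C(\sigma))$ as $\xi\to\infty$.

(c) If $\sigma<0$, then for every integer $j$ with $1\leq j<k$ there is a decreasing profile which intersects $U$ exactly $j$ times. For odd $j$, it satisfies $\xi^{2\alpha}f(\xi)\to K\in(C(\sigma),\infty)$ as $\xi\to\infty$.
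\end{theorem}

\noindent\textbf{Remark.} Part (a) is the heart of the paper. Part (b), and part (c) with $j=1$, are largely known from \cite{Le90, FT00, IMS}. Since $k>\ell$, part (b) contains the $n$ profiles for $\sigma\geq4n-2$. We include proofs because Theorems \ref{th.pos} and \ref{th.neg} also require $p=p_{JL}(\sigma)$. Part (c) raises the number of profiles known for $\sigma<0$ and $p_{JL}(\sigma)<p<p_*(\sigma)$ to $\lceil k\rceil-1$. For $\sigma=0$, profiles with $K>C(0)$ are studied in \cite{NS19}.

\medskip

\noindent\textbf{Discussion about multiplicity.} We do not determine the exact number of profiles when they exist. In particular, for $k>2$ we do not prove that the condition $j<k$ is necessary, and we prove no uniqueness for a given $j$.

\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec.syst} reformulates \eqref{ODE} and collects the basic properties of its solutions. Section \ref{sec.main} constructs the invariant region and proves Theorem \ref{th.pos} and Theorem \ref{th.inter}(a)-(b). Section \ref{sec.neg} treats $\sigma<0$. The existence proofs follow the classical method of shooting and counting zeros, as in \cite{Tr87, BQ89, Le90}.

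\section{An autonomous dynamical system}\label{sec.syst}

\subsection{Variables and identities}

We use the Emden-Fowler transformation, as in \cite{Le90, IMS}, normalized as follows:
$$
z=e^s=\frac{\xi^2}{4},\qquad h(s)=\frac{f(\xi)}{U(\xi)},\qquad d=\nu-z,\qquad \rho=z^{\nu}e^{-z},\qquad q=\frac{p}{p-1}.
$$
Primes on functions of $s$ denote derivatives in $s$, so that $\rho'=d\,\rho$. The letter $c$ stands for positive constants. Eq. \eqref{ODE} becomes
\begin{equation}\label{eq.h}
h''+d\,h'+F(h)=0,\qquad F(h)=\frac{b}{p-1}\big(|h|^{p-1}h-h\big),
\end{equation}
or equivalently $(\rho h')'=-\rho F(h)$. Intersections with $U$ are the zeros of $h-1$. Where $h>0$, define
$$
\theta=(p-1)\frac{h'}{h}=\ell+\frac{p-1}{2}\,\frac{\xi f'(\xi)}{f(\xi)},\qquad Q=\frac{bh^{p-1}}{z}.
$$
Then
\begin{equation}\label{eq.theta}
\theta'=-d\,\theta-(q-1)\theta^2-b(h^{p-1}-1).
\end{equation}
Since $b=\ell\nu+(q-1)\ell^2$, we obtain an autonomous system, equivalent to the one in \cite[Section 2]{IMS}:
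\begin{equation}\label{syst}
z'=z,\qquad \theta'=z(\theta-Q)-(\theta-\ell)\big[\nu+(q-1)(\theta+\ell)\big],\qquad Q'=(\theta-1)Q.
\end{equation}
We also set
$$
\widetilde{\nu}=\nu+2(q-1),\qquad \beta=q-\chi(1)=(1-\ell)\big[\nu+(q-1)(1+\ell)\big],
$$
and note that $\beta$ has the sign of $-\sigma$. Differentiation of \eqref{eq.theta} gives
\begin{equation}\label{id1}
(\rho h^2\theta')'=\rho h^2z\,\theta(1-Q).
\end{equation}
By \eqref{eq.theta}, $z(1-Q)=\theta'+(\theta-1)[d+(q-1)(\theta+1)]+\beta$. Eliminating $Q$ from \eqref{id1}, we get
\begin{equation}\label{id2}
\theta''=-\big[d+(2q-3)\theta\big]\theta'+\theta(\theta-1)\big[d+(q-1)(\theta+1)\big]+\beta\theta.
\end{equation}
Finally, for $m\in\real$, let
\begin{equation}\label{omega}
\begin{split}
\omega_m&=\theta^2-m\theta-\theta'=bh^{p-1}-b+(d-m)\theta+q\theta^2,\\
A_m&=\rho z^{-m}h^{p+1}\omega_m.
\end{split}
\end{equation}
We have $\omega_m'=(bh^{p-1}-z)\theta+(d-m+2q\theta)\theta'$. Expressing $bh^{p-1}$ and $\theta'$ through $\omega_m$, we find
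\begin{equation}\label{id3}
\omega_m'=\big[m-d-(2q-1)\theta\big]\omega_m+\theta B_m,\qquad A_m'=\rho z^{-m}h^{p+1}\theta B_m,
\end{equation}
where
\begin{equation}\label{Bm}
B_m=\chi(m)-(1-m)z+q\theta(\theta-2m),\qquad\text{so that}\quad B_1=q(1-\theta)^2-\beta.
\end{equation}

\subsection{The critical exponents}

\begin{lemma}\label{lem.exp}
We always have $k>\ell$. If $\sigma\geq0$, then $k\leq2$ if and only if $p\geq p_L(\sigma)$. If $\sigma<0$, then $k\leq1$ if and only if $p\geq p_*(\sigma)$.
\end{lemma}

\begin{proof}
The discriminant of $\chi$ equals $\nu^2-2\ell\nu-\ell(N-2)$. It is non-negative exactly when $\nu\geq\nu_0:=\ell+\sqrt{\ell^2+\ell(N-2)}$, that is, when $p\geq p_{JL}(\sigma)$. In this case $\nu^2\geq4b>4\ell\nu$, so $\overline{k}\geq\nu/2>2\ell$. As $\chi(\ell)=\ell^2+\ell\alpha>0$, it follows that $k>\ell$. Moreover,
\begin{equation}\label{chi}
\chi(m)=m^2-(m-\ell)\frac{N-2}{2}+\frac{(2m-\ell)\ell}{p-1}
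\end{equation}
decreases with $p$ for $m>\ell$. Hence $k$ decreases with $p$ for $p\geq p_{JL}(\sigma)$.

If $\sigma\geq2$, then $k>2$ and $p_L(\sigma)=\infty$. If $0\leq\sigma<2$, then $\overline{k}>2$ whenever the roots are real. So $k\leq2$ is equivalent to $\chi(2)\leq0$, which by \eqref{chi} reads $p\geq p_L(\sigma)$.

Let $\sigma<0$, and observe that $\nu_0>2$ is equivalent to $(\sigma+2)(N+2)>8$. If $\nu_0>2$, then $\overline{k}>1$ whenever the roots are real. So $k\leq1$ is equivalent to $\chi(1)\leq0$, that is, to $p\geq\overline{p_L}(\sigma)$. If $\nu_0\leq2$, monotonicity gives $k\leq\nu_0/2\leq1$ for every $p\geq p_{JL}(\sigma)$.
\end{proof}

\subsection{Some preparatory lemmas}

If $f$ solves \eqref{ODE} and is bounded near the origin, then $\xi^{N-1}f'$ has a limit as $\xi\to0$, and boundedness forces this limit to be zero. A profile with $f(0)=a$ therefore solves
\begin{equation}\label{integral}
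f'(\xi)=\xi^{1-N}e^{\xi^2/4}\int_0^{\xi}r^{N-1}e^{-r^2/4}\big(\alpha f-r^{\sigma}|f|^{p-1}f\big)\,dr,\qquad f(0)=a.
\end{equation}
Since $\sigma>-2$, the contraction principle gives a unique local solution $f_a$ to \eqref{integral} for each $a>0$. We write $h_a$, $\theta_a$ for the associated functions. The energy
$$
E=\frac12(h')^2+\int_1^hF(y)\,dy\geq0
$$
satisfies $E'=-d\,(h')^2$, so $f_a$ is global, although it may change sign. Both $f_a$ and $\xi f_a'$ depend continuously on $a$ and on the coefficients of the equation, locally uniformly in $[0,\infty)$. By \eqref{integral} and \eqref{eq.theta},
\begin{equation}\label{origin}
h_a\sim c\,z^{\alpha},\qquad\theta_a\to\ell,\qquad\theta_a'\to0\qquad\text{as } s\to-\infty.
\end{equation}
Let $(-\infty,S_a)$ be the maximal interval on which $h_a>0$. Then $f_a$ is a profile if and only if $S_a=\infty$. By uniqueness for \eqref{eq.h}, all zeros of $h_a$, $h_a-1$ and $h_a'$ are simple. We fix
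$$
z_*=\max\{\nu+2\sqrt{b},\ \widetilde{\nu}\}.
$$

\begin{lemma}\label{lem.last}
If $s_0<S_a$, $e^{s_0}\geq z_*$, $h_a(s_0)=1$ and $h_a'(s_0)<0$, then $S_a<\infty$ and $h_a'<0$ on $[s_0,S_a)$.
\end{lemma}

\begin{proof}
Let $y=1-h_a$. By convexity, $F(h)\geq b(h-1)$ for $h\geq0$. As long as $y'\geq0$ and $h_a>0$, we thus have $y''\geq2\sqrt{b}\,y'-by$, that is,
$$
(y'-\sqrt{b}\,y)'\geq\sqrt{b}\,(y'-\sqrt{b}\,y).
$$
So the inequality $y'>\sqrt{b}\,y$ persists, and $y$ increases until it reaches $1$.
\end{proof}

\begin{lemma}\label{lem.tail}
For a profile, $h-1$ has a finite number $j\geq1$ of zeros, and $\theta$ has exactly $j-1$ zeros. Moreover, as $s\to\infty$:

(a) if $j$ is even, then $\theta<0$, $\theta=O(1/z)$, and $h$ tends to a limit in $(0,1)$;

(b) if $j$ is odd, then $\theta>0$, $h>1$, and $h^{p-1}=O(z)$.
\end{lemma}

\begin{proof}
Finiteness follows from \eqref{origin} and Lemma \ref{lem.last}. Starting from a critical point of $h$, or from $s=-\infty$, the function $h$ moves towards $1$, and $|\rho h'|$ increases until $h=1$. Since $\rho\to0$ at $+\infty$, the value $1$ is reached. Together with Rolle's theorem, this shows that the zeros of $h-1$ and of $\theta$ alternate, the first and the last being zeros of $h-1$. The signs in (a) and (b) follow.

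(a) For large $s$, \eqref{eq.theta} gives $|\theta|'\geq(z-\nu)|\theta|-b+(q-1)\theta^2$. If $(z-\nu)|\theta|\geq b$ at one such point, this inequality persists and $|\theta|$ blows up at a finite $s$. Hence $\theta=O(1/z)$, and $\log h$ has a finite limit.

(b) For large $s$, since $\rho h'>0$ and $F(h)$ is increasing,
$$
\rho(s)h'(s)\geq\int_s^{\infty}\rho F(h)\geq F(h(s))\int_s^{\infty}\rho\geq c\,\frac{\rho(s)h(s)^p}{z}.
$$
Thus $-(h^{1-p})'\geq ce^{-s}$, and integration over $(s,\infty)$ yields $h^{1-p}\geq c/z$.
\end{proof}

The last lemma describes the two ends of the shooting. We denote by $M$ Kummer's function and use the following fact \cite[Eq. 13.9.1]{DLMF}: if $k>0$ and $m\geq1$, then $M(-k,m,\cdot)$ has exactly $\lceil k\rceil$ positive zeros.

\begin{lemma}\label{lem.ends}
(a) As $a\to0$, we have $S_a\to\infty$ and, uniformly on every half-line $(-\infty,s]$, $h_a\to0$ and $\theta_a\to\theta_0$. Here $\theta_0\geq\ell$ and $\theta_0(s)\to\infty$ as $s\to\infty$.

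(b) As $a\to\infty$, we have $S_a\to\infty$ and $h_a\to1$ in $C^1_{\rm loc}(\real)$. If $j<k$ is a positive integer, there is a bounded interval in which $h_a-1$ has at least $j+1$ zeros for all large $a$.
\end{lemma}

\begin{proof}
(a) By continuous dependence, $f_a/a$ converges to the solution $M(\alpha,N/2,z)$ of the linear part of \eqref{ODE}. This power series in $z$ has only positive coefficients, which gives the properties of $\theta_0$.

(b) Let $\varepsilon=a^{-1/(2\alpha)}$. The function $f_a(\varepsilon\xi)/a$ equals $1$ at the origin and solves \eqref{ODE} with the terms $-\xi f'/2-\alpha f$ multiplied by $\varepsilon^2$. Hence $h_a(\cdot+2\log\varepsilon)$ converges in $C^1_{\rm loc}$ to a solution to $h''+\nu h'+F(h)=0$ which leaves $(h,h')=(0,0)$ with $h>0$. As $\nu>0$, its energy is strictly decreasing, so it stays positive and tends to $(1,0)$.

For $s\leq\log\nu$, the energy of $h_a$ is decreasing too, and in particular $h_a>0$. It follows that $(h_a,h_a')(\log\nu)\to(1,0)$. Continuous dependence proves the first assertion.

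Consider now the linearized equation
\begin{equation}\label{lin}
\phi''+d\,\phi'+b\phi=0.
\end{equation}
We claim that it has a non-trivial solution with at least $j+2$ zeros. If $k=\infty$, then $\nu^2<4b$ and \eqref{lin} is oscillatory at $-\infty$. If $k<\infty$, the solution $\phi=z^{-k}M(-k,1+\overline{k}-k,z)$ has $\lceil k\rceil\geq j+1$ zeros. A second solution behaves at $-\infty$ like $z^{-\overline{k}}$, or like $|s|z^{-k}$ if $k=\overline{k}$. Subtracting a small positive multiple of it from $\phi$ creates one more zero, which proves the claim.

By Sturm's separation theorem, every non-trivial solution to \eqref{lin} has at least $j+1$ simple zeros in a fixed bounded open interval $I$. The function $h_a-1$ solves \eqref{lin} with $b$ replaced by $F(h_a)/(h_a-1)$, which tends to $b$ uniformly on $I$. After normalization in $C^1(\overline{I})$, it converges along subsequences to non-trivial solutions to \eqref{lin}. The conclusion follows.
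\end{proof}

\section{The main calculation. Proof of Theorems \ref{th.pos} and \ref{th.inter}(a)-(b)}\label{sec.main}

Assume that $k\leq2$. We first rescale $s$ so that the smaller root of $\chi$ becomes $2$. Set
$$
\lambda=\frac2k\geq1,\qquad\mu=\lambda\overline{k}-1\geq1,\qquad\tau=\frac{s}{\lambda},
$$
so that $\lambda\nu=\mu+3$ and $\lambda^2b=2\mu+2$. Dots denote derivatives in $\tau$. In the variables
$$
X=\lambda z-\mu,\qquad\Theta=\lambda q\theta,\qquad Z=q(2\mu+2)(h^{p-1}-1),
$$
Eq. \eqref{eq.theta} and the definition of $\theta$ give
$$
\dot X=X+\mu+\Lambda,\qquad\dot\Theta=(X-3)\Theta-\frac{\Theta^2}{p}-Z,\qquad\dot Z=\Theta\Big(2\mu+2+\frac Zq\Big),
$$
where $\Lambda=(\lambda-1)(X+\mu)\geq0$. We now replace $Z$ by
$$
H=Z+(2-X)\Theta+\frac13\Theta^2
$$
and introduce the constants
$$
\delta=\frac13-\frac1p\in\Big(-\frac23,\frac13\Big),\qquad\kappa=\frac19+\frac1{3p}\in\Big(\frac19,\frac49\Big).
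$$
Substituting into $\dot H=\dot Z-\dot X\Theta+(2-X+\frac23\Theta)\dot\Theta$, we obtain
\begin{equation}\label{systH}
\begin{split}
\dot\Theta&=-H-\Theta+\delta\Theta^2,\\
\dot H&=\mu\Theta+(X-2+\delta\Theta)H-\Pi-\Lambda\Theta,\qquad\Pi:=\Theta^2\Big[\frac23(3-X)+\kappa\Theta\Big].
\end{split}
\end{equation}
Consequently, $J_0:=XH+\mu\Theta$ satisfies
\begin{equation}\label{J0}
\dot J_0=(X-1+\delta\Theta)J_0-X\Pi+\Lambda(H-X\Theta).
\end{equation}

Let us explain these choices. When $k=2$, Eq. \eqref{lin} has the solution $(X^2-2X-\mu)/(X+\mu)^2$, and the linear part of $J_0$ vanishes along it. By \eqref{J0}, the flow on the surface $\{J_0=0,\ H>0\}$ satisfies $\dot J_0\geq0$, except possibly where $0<X<3$. We remove this exception by shifting the surface in the $X$ direction, by an amount depending on $H$. With $H_+=\max\{H,0\}$, define
\begin{equation}\label{J}
J=\big(X-\gamma(H_+)\big)H_++\mu\Theta,\qquad\gamma(H)=\min\Big\{\frac{3H}{\mu^2},\frac{\Gamma}{\mu}\Big\},\qquad\Gamma=\min\{\mu,3\}.
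\end{equation}
Note that $0\leq\gamma\leq1$. In $\{H>0\}$ we have $J=\max\{J_1,J_2\}$, where
$$
J_1=\Big(X-\frac{3H}{\mu^2}\Big)H+\mu\Theta,\qquad J_2=\Big(X-\frac{\Gamma}{\mu}\Big)H+\mu\Theta.
$$

\begin{lemma}\label{lem.barrier}
Let $i\in\{1,2\}$. At every point where $H>0$ and $J=J_i=0$, we have $\dot J_i>0$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma(H)$, $Y=X-\gamma$ and $\eta=H/\mu$. Let $\gamma_1=\gamma$ and $\gamma_2=0$, so that
$$
\dot J_i=\dot XH+(Y-\gamma_i)\dot H+\mu\dot\Theta.
$$
The condition $J=0$ means $\Theta=-Y\eta$. Thus \eqref{systH} reduces to
$$
\dot H=(\gamma-2+\delta\Theta)H-\Pi-\Lambda\Theta,\qquad\mu\dot\Theta=(Y-\mu-\delta\Theta Y)H,
$$
and we get
\begin{equation}\label{dotJ}
\dot J_i=\gamma H(1+Y)+\gamma_iH(2-\gamma+\delta Y\eta)+(\gamma_i-Y)\Pi+\Lambda H\Big[1+\frac{Y(Y-\gamma_i)}{\mu}\Big].
\end{equation}
The last term is non-negative, since $Y(Y-\gamma_i)\geq-1/4$ and $\mu\geq1$. Furthermore,
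$$
\Pi=Y^2\eta^2P,\qquad P:=\frac23(3-\gamma-Y)-\kappa Y\eta,
$$
and $P\geq4/3$ whenever $Y\leq0$.

\medskip

\noindent\textbf{Case $i=1$.} Here $\gamma H=3\eta^2$ and $\eta\leq\Gamma/3\leq1$. By \eqref{dotJ},
$$
\eta^{-2}\dot J_1\geq3(3-\gamma+Y+\delta Y\eta)+(\gamma-Y)Y^2P.
$$

$\bullet$ If $Y=-y\leq0$, then $\delta Y\eta\geq-y/3$. The right-hand side is at least $6-4y+\frac43y^3\geq\frac{10}{3}$.

$\bullet$ If $0<Y\leq\gamma$, the first term is at least $6$, because $\delta\eta>-1$. The second is non-negative, because $P\geq\frac23-\frac49$.

$\bullet$ If $Y>\gamma$, the first term is again at least $6$, while
$$
(Y-\gamma)Y^2P\leq\frac23Y^3(3-Y)_+\leq\frac{729}{128}<6.
$$

\noindent\textbf{Case $i=2$.} Here $\gamma H=\Gamma\eta$ and $\eta\geq\Gamma/3$. By \eqref{dotJ},
$$
\eta^{-1}\dot J_2\geq\Gamma(1+Y)-Y^3\eta P.
$$

$\bullet$ If $Y=-y\leq0$, the right-hand side is at least $\Gamma(1-y+\frac49y^3)\geq\Gamma(1-1/\sqrt3)>0$.

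$\bullet$ If $Y>0$, let $D=(3-\gamma-Y)_+$. Then
$$
Y\eta P\leq\frac23D\,Y\eta-\kappa(Y\eta)^2\leq\frac{D^2}{9\kappa}\leq D^2,
$$
so it suffices to check that $Y^2D^2<\Gamma(1+Y)$. If $\mu\leq3$, then $\gamma=1$, whence $YD\leq1\leq\Gamma$. If $\mu>3$, then $\Gamma=3$. In this case $D=0$ for $Y\geq3$, and $Y^2D^2\leq Y^2(3-Y)^2\leq4Y<3(1+Y)$ for $Y<3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.inter}(a)]
Let $f$ be a profile. We first show that $J>0$ for all $\tau$. By \eqref{origin}, $\Theta\to\Theta_0:=\lambda q\ell>0$ and $\dot\Theta\to0$ as $\tau\to-\infty$. Hence $H\to\Theta_0(\delta\Theta_0-1)$. This limit is negative, because $\delta q<1/3$ and $\lambda\ell<\lambda k=2$. Thus $J=\mu\Theta>0$ near $-\infty$.

Suppose that $J$ has a first zero $\tau_0$. If $H(\tau_0)>0$, Lemma \ref{lem.barrier} shows that $J<0$ just before $\tau_0$, which is absurd. If $H(\tau_0)<0$, then $J=\mu\Theta$ near $\tau_0$ and $\dot J(\tau_0)=-\mu H(\tau_0)>0$, which is absurd too. If $H(\tau_0)=0$, then $\Theta=Z=0$ at $\tau_0$, so $h\equiv1$, contrary to \eqref{origin}. Therefore $J>0$ on $\real$.

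Assume now that $\Theta$ vanishes at some $\tau_1$. At any zero of $\Theta$, the inequality $J>0$ forces $H>0$, and so $\dot\Theta<0$. Hence $\Theta<0$ on $(\tau_1,\infty)$. On this interval, $J>0$ gives $H>0$ and $J_0\geq J>0$. Once $X\geq3$ we also have $\Pi\leq0$, and \eqref{J0} yields
$$
\dot J_0\geq(X-1+\delta\Theta)J_0.
$$
By Lemma \ref{lem.tail}(a), $\Theta$ and $Z$ are bounded. Since $\dot z=\lambda z=X+\mu$, integration gives $J_0\geq ce^{z/2}$ for large $\tau$. But the definition of $J_0$ gives $J_0=O(z^2)$. This contradiction shows that $\theta>0$ on $\real$, and Lemma \ref{lem.tail} completes the proof.
\end{proof}

It remains to study profiles with one intersection. For $\sigma=0$, the following fact goes back to Bebernes and Eberly \cite{BE88}.

\begin{lemma}\label{lem.one}
Assume \eqref{range} and $\sigma\geq0$. If a profile intersects $U$ exactly once, then $\sigma=0$ and the profile is constant.
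\end{lemma}

\begin{proof}
We have $\theta>0$ on $\real$ and $\beta\leq0$. By \eqref{id3} and \eqref{Bm}, $A_1$ is non-decreasing. It tends to zero as $s\to-\infty$, because $\omega_1$ is bounded there and $\nu-1+(p+1)\alpha=(N+\sigma-2)/2>0$.

If $B_1\equiv0$, then $\beta=0$ and $\theta\equiv1=\ell$, which is the assertion. Otherwise $A_1\geq c$ for large $s$. Since $h^{p-1}=O(z)$ by Lemma \ref{lem.tail}(b), we then get
$$
(z\theta h^{1-p})'=-zh^{1-p}\omega_1=-\frac{z^2A_1}{\rho h^{2p}}\to-\infty\qquad\text{as } s\to\infty.
$$
This contradicts $\theta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.inter}(b)]
Let $\mathcal N(a)$ be the number of zeros of $h_a-1$ in $(-\infty,S_a)$. As zeros are simple, $\mathcal N$ is lower semicontinuous, and it is constant near any $a$ with $S_a<\infty$. Lemmas \ref{lem.ends}(a) and \ref{lem.last} give $\mathcal N(a)\leq2$ for small $a$. Lemma \ref{lem.ends}(b) gives $\mathcal N(a)>j$ for large $a$. Therefore
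$$
a_j:=\inf\{a>0:\mathcal N(a)>j\}\in(0,\infty)
$$
satisfies $i:=\mathcal N(a_j)\leq j$ and $S_{a_j}=\infty$.

Choose $s_0\geq\log z_*$ beyond the last zero of $h_{a_j}-1$. For $a$ close to $a_j$, the function $h_a-1$ has exactly $i$ zeros in $(-\infty,s_0]$. By Lemma \ref{lem.last}, any downward crossing of $1$ after $s_0$ is the last zero. So $\mathcal N(a)\leq i+1$ if $i$ is odd, and $\mathcal N(a)\leq i+2$ if $i$ is even. Since $j$ is even, $i<j$ would imply $\mathcal N\leq j$ near $a_j$, against the definition of $a_j$. Hence $i=j$, and Lemma \ref{lem.tail}(a) gives the behavior at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.pos}]
We use Lemma \ref{lem.exp}. If $p<p_L(\sigma)$, then $k>2$, and Theorem \ref{th.inter}(b) with $j=2$ provides a non-constant profile. If $p\geq p_L(\sigma)$, then $k\leq2$, and every profile is constant by Theorem \ref{th.inter}(a) and Lemma \ref{lem.one}.
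\end{proof}

\section{Singular potentials: proof of Theorems \ref{th.neg} and \ref{th.inter}(c)}\label{sec.neg}

In this section $\sigma\in(-2,0)$. Thus $\ell<1$, $\beta>0$ and $\widetilde\nu>(N-2)/2\geq1/2$. Suppose that some $\theta_a$ reaches the value $1$, for the first time at $s_1$. Then
\begin{equation}\label{transv}
\theta_a'(s_1)=e^{s_1}\big(1-Q(s_1)\big)-\beta>0.
\end{equation}
Indeed, the equality comes from \eqref{syst}. If the derivative were zero, \eqref{id2} would give $\theta_a''(s_1)=\beta>0$, and $s_1$ would be a strict local minimum of $\theta_a$.

\begin{lemma}\label{lem.below}
If a profile satisfies $\theta>0$ on $\real$, then $\theta<1$ on $\real$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.tail}(b), $Q$ is bounded as $s\to\infty$. Suppose that $\theta$ reaches $1$, for the first time at $s_1$.

\medskip

\noindent\textbf{Step 1: $\theta$ returns to $1$, with $Q>1$.} If $\theta'$ stayed positive after $s_1$, then $Q'=(\theta-1)Q$ would make $Q$ unbounded. So $\theta'$ has a first zero $s_2>s_1$. There $\theta>1$ and $\theta''\leq0$, whence $Q(s_2)\geq1$ by \eqref{id1}. After $s_2$, as long as $\theta>1$, the function $Q$ increases, and \eqref{id1} gives $\theta'<0$.

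If this lasted forever, $Q$ would have a finite limit greater than $1$ and $\theta$ would decrease to $1$. Then \eqref{syst} would give $\theta'\to-\infty$, which is absurd. Hence there is $s_3>s_2$ such that $\theta>1$ on $(s_1,s_3)$, $\theta(s_3)=1$ and $Q(s_3)>1$. With $z_3=e^{s_3}$,
\begin{equation}\label{s3}
\omega_1(s_3)=-\theta'(s_3)=z_3\big(Q(s_3)-1\big)+\beta>\beta.
\end{equation}

\noindent\textbf{Step 2: $z_3>\max\{\widetilde\nu,1\}$.} The function $e^{-s/2}(1-1/\theta)$ has a positive maximum in $(s_1,s_3)$. At that point,
$$
\theta'=\frac12\theta(\theta-1),\qquad\theta''\leq\frac12\theta(\theta-1)\Big(\theta-\frac12\Big).
$$
Inserting this value of $\theta'$ into \eqref{id2}, we also find
$$
\theta''=\frac12\theta(\theta-1)(\widetilde\nu-z+\theta)+\beta\theta.
$$
Thus $z>\widetilde\nu+1/2>1$ at that point, and the claim follows.

\medskip

\noindent\textbf{Step 3: conclusion.} Let $W=z\omega_1-\beta z_3$, which is positive at $s_3$ by \eqref{s3}. As long as $W>0$, we have $\omega_1>0$, and the identity $\theta'=-\omega_1-\theta(1-\theta)$ keeps $\theta\leq1$. Then \eqref{id3} gives $\omega_1'\geq(z-\widetilde\nu)\omega_1-\beta$. By Step 2,
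$$
W'\geq(z-\widetilde\nu+1)W+\beta\big[(z_3-1)(z-z_3)+z_3(z_3-\widetilde\nu)\big]\geq(z-\widetilde\nu+1)W.
$$
So $W$ stays positive and $W\geq cz^{1-\widetilde\nu}e^z$. Hence $\omega_1\to\infty$ and $\theta'\to-\infty$, contradicting $\theta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.neg}: non-existence]
Let $p\geq p_*(\sigma)$, so that $k\leq1$ by Lemma \ref{lem.exp}, and suppose that a profile exists. By Theorem \ref{th.inter}(a) and Lemmas \ref{lem.tail} and \ref{lem.below}, it satisfies $0<\theta<1$ on $\real$. We apply \eqref{id3} with $m=k$, for which
$$
B_k=-(1-k)z+q\theta(\theta-2k).
$$
We claim that $B_k<0$ wherever $\omega_k\leq0$. This is clear if $\theta<2k$. If $\theta\geq2k$, then \eqref{omega}, with $\nu=k+\overline{k}$ and $b=k\overline{k}$, gives
$$
z\theta\geq q\theta^2+\overline{k}(\theta-k)\geq q\theta^2.
$$
Thus $z\geq q\theta$ and $B_k\leq q\theta(\theta-1-k)<0$, as claimed.

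As $s\to-\infty$, we have $\omega_k\to\ell(\ell-k)<0$. By the claim, $A_k$ is negative and decreasing on $\real$. Since $h^{p-1}=O(z)$, it follows that $\omega_k\to-\infty$ as $s\to\infty$. Then $\theta'=\theta^2-k\theta-\omega_k\to\infty$, contradicting $\theta<1$.
\end{proof}

By Lemma \ref{lem.exp}, the existence part of Theorem \ref{th.neg} is the case $j=1$ of Theorem \ref{th.inter}(c), which we now prove.

\begin{proof}[Proof of Theorem \ref{th.inter}(c)]
Let $(-\infty,R_a)$ be the maximal interval on which $h_a>0$ and $\theta_a<1$. Let $\mathcal M(a)$ be the number of zeros of $\theta_a$ in it. By \eqref{transv} and the simplicity of zeros, $\mathcal M$ is lower semicontinuous, and it is constant near any $a$ with $R_a<\infty$.

At most one of these zeros lies in $\{z\geq z_*\}$. Indeed, after a maximum of $h_a$ in that region, $h_a$ decreases to $1$, and then to $0$ by Lemma \ref{lem.last}. After a minimum of $h_a$ in that region, $\theta_a$ increases up to $R_a$, because \eqref{id2} gives
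\begin{equation}\label{nomax}
\theta''>0\qquad\text{whenever}\quad\theta'=0,\quad0<\theta<1,\quad z\geq\widetilde\nu.
\end{equation}

Lemma \ref{lem.ends}(a) shows that $\mathcal M(a)=0$ for small $a$. By \eqref{transv}, $\theta_a$ cannot reach $1$ while $z\leq\beta$. So Lemma \ref{lem.ends}(b) shows that $R_a\to\infty$ as $a\to\infty$ and, by Rolle's theorem, that $\mathcal M(a)\geq j$ for large $a$. Therefore
$$
\widetilde a_j:=\inf\{a>0:\mathcal M(a)\geq j\}\in(0,\infty)
$$
satisfies $\mathcal M(\widetilde a_j)\leq j-1$ and $R_{\widetilde a_j}=\infty$. By the previous paragraph and continuous dependence, $\mathcal M\leq\mathcal M(\widetilde a_j)+1$ near $\widetilde a_j$. Hence $\mathcal M(\widetilde a_j)=j-1$. By Lemma \ref{lem.tail}, $f=f_{\widetilde a_j}$ is a profile with exactly $j$ intersections with $U$. It satisfies $\theta<1$, so $Q$ is decreasing.

Suppose that $j$ is odd. By \eqref{nomax}, $\theta$ is eventually monotone. Since $\theta'=z(\theta-Q)+O(1)$, the functions $\theta$ and $Q$ have a common limit $L\in[0,1]$. If $L>0$, then $Q'=(\theta-1)Q$ forces $L=1$. For large $s$ we would have $\ell<\theta<1<Q$, hence $\theta'<0$ by \eqref{syst}, which is incompatible with $\theta\to1$. So $L=0$.

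It follows that $Q=O(z^{-1/2})$. Also $\theta'\leq0$ for large $s$, so $\theta\leq Q+O(1/z)$. Thus $\theta$ is integrable at $+\infty$, and $h$ increases to a finite limit greater than $1$.

It remains to show, for either parity of $j$, that $f$ is decreasing, that is, $\theta<\ell$. This holds near $s=-\infty$ by \eqref{integral}, since $\sigma<0$. At a first point where $\theta=\ell$ we would have $\theta'\geq0$, so $Q\leq\ell<1$ by \eqref{syst}. As $Q$ decreases, \eqref{id1} would make $\theta$ increasing from then on. This contradicts $\theta\to0$ and completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE88}
J. Bebernes and D. Eberly, \emph{A description of self-similar blow-up for dimensions $n\geq3$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, \textbf{5} (1988), 1--21.

\bibitem{BQ89}
C. J. Budd and Y.-W. Qi, \emph{The existence of bounded solutions of a semilinear elliptic equation}, J. Differential Equations, \textbf{82} (1989), 207--218.

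\bibitem{FT00}
S. Filippas and A. Tertikas, \emph{On similarity solutions of a heat equation with a nonhomogeneous nonlinearity}, J. Differential Equations, \textbf{165} (2000), 468--492.

\bibitem{GK85}
Y. Giga and R. V. Kohn, \emph{Asymptotically self-similar blow-up of semilinear heat equations}, Comm. Pure Appl. Math., \textbf{38} (1985), 297--319.

\bibitem{IMS}
R. G. Iagar, A. I. Mu\~noz and A. S\'anchez, \emph{Self-similar blow-up solutions for the supercritical parabolic Hardy-H\'enon equation}, arXiv:2511.02511 (2025).

\bibitem{ISS26}
R. G. Iagar, A. S\'anchez and E. Sarri\'on-Pedralva, \emph{Peaking self-similar solutions and continuation after blow-up for a quasilinear Hardy-H\'enon equation}, arXiv:2610.32304 (2026).

\bibitem{Le90}
L. A. Lepin, \emph{Self-similar solutions of a semilinear heat equation} (Russian), Mat. Model., \textbf{2} (1990), no. 3, 63--74.

\bibitem{Mi09}
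N. Mizoguchi, \emph{Nonexistence of backward self-similar blowup solutions to a supercritical semilinear heat equation}, J. Funct. Anal., \textbf{257} (2009), 2911--2937.

\bibitem{Mi10}
N. Mizoguchi, \emph{On backward self-similar blow-up solutions to a supercritical semilinear heat equation}, Proc. Roy. Soc. Edinburgh Sect. A, \textbf{140} (2010), 821--831.

\bibitem{NS19}
Y. Naito and T. Senba, \emph{Existence of peaking solutions for semilinear heat equations with blow-up profile above the singular steady state}, Nonlinear Anal., \textbf{181} (2019), 265--293.

\bibitem{DLMF}
F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PQ20}
P. Pol\'a\v{c}ik and P. Quittner, \emph{On the multiplicity of self-similar solutions of the semilinear heat equation}, Nonlinear Anal., \textbf{191} (2020), 111639; arXiv:1906.11159.

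\bibitem{Tr87}
W. C. Troy, \emph{The existence of bounded solutions of a semilinear heat equation}, SIAM J. Math. Anal., \textbf{18} (1987), 332--336.

\end{thebibliography}

\end{document}
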